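\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\bbC{{\mathbb C}}
\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\vp{\varphi}
\def\eps{\varepsilon}
\def\ov{\overline}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\BMO{\operatorname{BMO}}
\def\BMOA{\operatorname{BMOA}}
\def\VMO{\operatorname{VMO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}

\title[The dual of the Bernstein space $\cB^1_\pi$]{The dual of the Bernstein space $\cB^1_\pi$:\\ a correction and a short proof}
\author{Claude}
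\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellavita and Peloso stated that the dual of the Bernstein space $\cB^1_\pi$ is a $\BMO$-type space of entire functions, and that the Paley--Wiener projection maps $L^\infty$ onto this space. We show that both assertions fail for the space as they define it. We prove both after interchanging an infimum and a supremum in the definition of the norm. The proof rests on Cauchy's theorem and the Hardy--Littlewood maximal theorem, and does not use Fefferman's duality theorem. The corrected space coincides with the one that Bellavita and Peloso define by sampling.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Write $\cE_\pi$ for the entire functions of exponential type at most $\pi$. The Bernstein space $\cB^p_\pi$ consists of those that lie in $L^p=L^p(\bbR)$, with the norm of $L^p$. Other types reduce to $\pi$ by a dilation. We identify an entire function with its restriction to $\bbR$, and we put $\widehat g(\xi)=(2\pi)^{-1/2}\int g(x)e^{-ix\xi}\,dx$. By the Paley--Wiener theorem \cite[Chapter 6]{Boas},
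\begin{equation}\label{PW}
\cB^p_\pi=\{g\in L^p:\ \supp\widehat g\subseteq[-\pi,\pi]\},\qquad p=1,2 .
\end{equation}
The orthogonal projection of $L^2$ onto $\cB^2_\pi$ is
$$
P_\pi g(z)=\int_\bbR g(t)\,\frac{\sin\pi(z-t)}{\pi(z-t)}\,dt .
$$
Let $\cS_\pi$ be the set of Schwartz functions in $\cB^1_\pi$, and put
$$
e_\pm(z)=e^{\pm i\pi z},\qquad \cN=\operatorname{span}\{e_+,e_-\}.
$$
If $h\in\cB^1_\pi$, then $\widehat h$ is continuous and hence vanishes at $\pm\pi$. Thus $\cN$ annihilates $\cB^1_\pi$.

The dual of $\cB^1_\pi$ is well understood as a space of sequences. Eoff \cite{Eoff} identified $\cB^1_\pi$ with a discrete Hardy space, and Boza and Carro \cite{BC} gave that space an atomic decomposition. By the theory of Coifman and Weiss \cite{CW}, its dual is $\BMO(\bbZ)$. Bessonov \cite{Bes} proved an analogue for the model spaces of one-component inner functions. Related criteria for the boundedness of Hankel operators on the Paley--Wiener space are due to Rochberg \cite{Roch} and Carlsson \cite{Carl}.

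Bellavita and Peloso \cite{BP} set out to realize the dual as a space of entire functions, with the integral over $\bbR$ as pairing.\footnote{All our comments on \cite{BP} concern the arXiv version.} Their space, which they call $\BMO(e^{-i\pi z})$, is
$$
\cY=\{f\in\cE_\pi:\ e_+f\in\BMOA,\ e_-f\in\ov{\BMOA}\}/\cN,
\qquad
\|f\|_\cY=\sum_\pm\inf_{c\in\bbC}\|e_\pm f+c\,e_\pm^2\|_{\BMO}.
$$
Here $\|g\|_{\BMO}=\sup_I|I|^{-1}\int_I|g-g_I|$, where $I$ runs over the bounded intervals and $g_I$ is the mean of $g$ on $I$, and $\BMOA$ is the analytic subspace of $\BMO$. Their main result, \cite[Theorem 1]{BP}, asserts that $P_\pi$ maps $L^\infty$ onto $\cY$ and that $\cY=(\cB^1_\pi)^*$.

\emph{As stated, that result is false}; see Theorem~\ref{thm:false}. We prove all of its assertions for a corrected space. Up to a factor $2$, the first term of $\|f\|_\cY$ is
$$
\inf_{c\in\bbC}\ \sup_I\ \inf_{a\in\bbC}\ \frac1{|I|}\int_I|f+c\,e_+-a\,e_-| ,
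$$
and the second is the same with $e_+$ and $e_-$ exchanged. The correction is to let $c$ depend on $I$, as $a$ does. The two terms then coincide.

\begin{defn}
Set
$$
\|f\|_*=\sup_I\ \inf_{u\in\cN}\ \frac1{|I|}\int_I|f-u|,
\qquad
\BMO_\pi=\{f\in\cE_\pi:\ \|f\|_*<\infty\}/\cN .
$$
\end{defn}

To define $P_\pi$ on $L^\infty$, take $w\in\bbC\setminus\bbR$ and put, for $\vp\in L^\infty$,
\begin{equation}\label{Pw}
P^w\vp(z)=(z-w)\,P_\pi\Big(\frac{\vp}{\cdot-w}\Big)(z)
=\int_\bbR\vp(t)\,\frac{\sin\pi(z-t)}{\pi}\Big[\frac1{z-t}+\frac1{t-w}\Big]dt .
\end{equation}
This function lies in $\cE_\pi$, since $\vp/(\cdot-w)\in L^2$. Adding an integrable function of $t$ to the bracket changes the integral by an element of $\cN$. So the class of $P^w\vp$ modulo $\cN$ does not depend on $w$, and we denote it by $P_\pi\vp$. It agrees with the definition in \cite{BP}, where $1/(t-w)$ is replaced by $1/t$ cut off near the origin.

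\begin{theorem}\label{thm:main}
{\rm(1)} The operator $P_\pi:L^\infty\to\BMO_\pi$ is bounded and onto.

{\rm(2)} For $f\in\BMO_\pi$, the functional
$$
L_f(h)=\int_\bbR h(x)f(x)\,dx,\qquad h\in\cS_\pi,
$$
has a unique bounded extension to $\cB^1_\pi$. The map $f\mapsto L_f$ is a bijection of $\BMO_\pi$ onto $(\cB^1_\pi)^*$.

Moreover, with an absolute constant $C$,
$$
\tfrac12\|f\|_*\le\|L_f\|=\min\{\|\vp\|_\infty:\ P_\pi\vp=f\}\le C\|f\|_* .
$$
In particular, $\BMO_\pi$ is a Banach space.
\end{theorem}

\begin{theorem}\label{thm:false}
Let $\vp=e_+\chi_{(0,\infty)}$. Then $P_\pi\vp\notin\cY$, and no element of $\cY$ represents the bounded functional $h\mapsto\int h\vp$ on $\cB^1_\pi$.
\end{theorem}

\begin{remarks}
(1) The correction is forced. Any space for which Theorem~\ref{thm:main} holds must be $P_\pi(L^\infty)$, with a norm equivalent to the quotient norm.

(2) Clearly $\|f\|_*\le\|f\|_\cY$, so $\cY\subseteq\BMO_\pi$. Hence Theorem~\ref{thm:main} also recovers a part of the original statement: each $f\in\cY$ is the projection of a bounded function, defines a functional of norm at most $C\|f\|_\cY$, and is determined by that functional.
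\end{remarks}

A second description of the intended space appears in \cite{BP}. For $\alpha\in[0,1)$ put $Rf=\big((-1)^nf(n+\alpha)\big)_{n\in\bbZ}$ and
$$
\cX_\alpha=\{f\in\cE_\pi:\ f(iy)=o(|y|e^{\pi|y|})\text{ as }|y|\to\infty,\ Rf\in\BMO(\bbZ)\}/\cN,
$$
with norm $\|Rf\|_{\BMO(\bbZ)}$. The equality $\cY=\cX_\alpha$ is asserted in \cite[Theorem 4]{BP}. The same correction repairs it.

\begin{theorem}\label{thm:discrete}
For every $\alpha\in[0,1)$, the spaces $\BMO_\pi$ and $\cX_\alpha$ are equal and their norms are equivalent.
\end{theorem}

Thus \cite[Theorem 1]{BP} holds word for word if its space is read as $\cX_\alpha$.

The argument in \cite{BP} goes through the Riesz projections and Fefferman's theorem, and includes a separate proof of completeness. The route through sequences needs the results of \cite{Eoff,BC,CW}. Our proof of Theorem~\ref{thm:main} uses none of these. Formula \eqref{Pw} reduces the boundedness of $P_\pi$ to the Cauchy--Schwarz inequality, and a single stopping-time argument bounds $L_f$.

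Several ideas are borrowed. Controlling the averages of an analytic function by a contour integral, and then decomposing it at the heights $2^k$, is the classical method for the atomic decomposition of $H^1$; see \cite{Coif,CW} for that decomposition. The closest precedent is \cite{Bes}, where the method is applied to Clark measures. Calder\'on--Zygmund decompositions that cancel several frequencies are due to Nazarov, Oberlin and Thiele \cite{NOT}. Attaching a point $w$ to each interval is the idea behind Garsia's norm \cite[Chapter VI]{Gar}. The Hahn--Banach step is the usual one, and is also used in \cite{BP}. What we add is the counterexample, the corrected space, and the observation that on intervals of integer length the two frequencies $\pm\pi$ can be handled together, one in each half-plane.

Sections~\ref{sec:main}, \ref{sec:false} and \ref{sec:discrete} prove Theorems~\ref{thm:main}, \ref{thm:false} and \ref{thm:discrete}, in this order. Section~\ref{sec:final} contains two closing comments.

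\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Besides \eqref{PW}, we quote two textbook inequalities. The first is due to Plancherel and P\'olya \cite[Theorem 6.7.1]{Boas}: for $h\in\cB^1_\pi$ and $y\in\bbR$,
\begin{equation}\label{PP}
\int_\bbR|h(x+iy)|\,dx\le e^{\pi|y|}\|h\|_1 .
\end{equation}
The second is the Hardy--Littlewood maximal theorem \cite[Chapter II, Theorem 3.1]{Gar}. If $F$ is holomorphic in the upper half-plane and $F^*(t)=\sup\{|F(x+iy)|:\ y>0,\ |x-t|\le y\}$, then, with an absolute constant $A$,
\begin{equation}\label{HL}
\|F^*\|_1\le A\,\sup_{y>0}\int_\bbR|F(x+iy)|\,dx .
\end{equation}

If the interval $I$ has integer length, then $e_+$ and $e_-$ are orthonormal in $L^2(I,dx/|I|)$. So the function
$$
E_Ig=(g\,e_-)_I\,e_++(g\,e_+)_I\,e_-
$$
satisfies $\int_I(E_Ig)\,u=\int_Igu$ for all $u\in\cN$. Also $E_Iu=u$ for $u\in\cN$, whence $\|u\|_\infty\le2|I|^{-1}\int_I|u|$.

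\begin{lem}\label{lem:dense}
$\cS_\pi$ is dense in $\cB^1_\pi$.
\end{lem}

\begin{proof}
Fix $\psi\in\cS_\pi$ with $\psi(0)=1$. For $h\in\cB^1_\pi$ and $0<\delta<1$, the Fourier transform of $h((1-\delta)x)\psi(\delta x)$ is smooth and supported in $[-\pi,\pi]$. These functions tend to $h$ in $L^1$ as $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $f\in\cE_\pi$ and $\|f\|_*<\infty$. Then $\int|f|(1+x^2)^{-1}dx<\infty$. If $\int hf=0$ for all $h\in\cS_\pi$, then $f\in\cN$.
\end{lem}

\begin{proof}
Let $B>\|f\|_*$. For $k\ge0$ put $I_k=[-2^k,2^k]$ and choose $u_k\in\cN$ with $\int_{I_k}|f-u_k|\le B|I_k|$. Then
$$
\|u_{k+1}-u_k\|_\infty\le\frac2{|I_k|}\int_{I_k}|u_{k+1}-u_k|\le6B .
$$
So $\int_{I_k}|f|=O(k2^k)$, which gives the first claim.

For the second, subtract an element of $\cN$ to arrange that $f(0)=f'(0)=0$. Then $g=f/z^2$ belongs to $\cB^1_\pi$, so $\widehat g$ is continuous and vanishes outside $(-\pi,\pi)$. By hypothesis, the distribution $(\widehat g)''=-\widehat f$ vanishes on $(-\pi,\pi)$. Hence $\widehat g$ is affine on $[-\pi,\pi]$ and zero at both ends, and so $g=0$.
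\end{proof}

\begin{lem}\label{lem:proj}
If $\vp\in L^\infty$, then $\|P_\pi\vp\|_*\le2\|\vp\|_\infty$, and $\int h\,P_\pi\vp=\int h\vp$ for all $h\in\cS_\pi$.
\end{lem}

\begin{proof}
Let $I$ have centre $c$ and length $\ell$. Take $w=c+i\ell$ and $g=P_\pi(\vp/(\cdot-w))$. Then $\|g\|_2\le\sqrt{\pi/\ell}\,\|\vp\|_\infty$, and $|x-w|\le\frac{\sqrt5}2\ell$ on $I$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\frac1\ell\int_I|P^w\vp|\le\frac{\sqrt5}2\int_I|g|\le\frac{\sqrt{5\ell}}2\,\|g\|_2\le2\|\vp\|_\infty .
\end{equation}
Next, $(x-w)h$ and its complex conjugate belong to $\cB^2_\pi$. Therefore
$$
\int h\,P^w\vp=\int(x-w)h\,g=\int(x-w)h\,\frac{\vp}{x-w}=\int h\vp.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:key}
If $f\in\BMO_\pi$ and $h\in\cS_\pi$, then $\big|\int hf\big|\le C\|f\|_*\|h\|_1$, where $C=36Ae^{2\pi}$.
\end{prop}

\begin{proof}
\emph{Step 1. A maximal function.} For $n\in\bbZ$ let
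$$
J_n=[n,n+1),\qquad \Gamma_n=\{x+iy:\ \dist(x,J_n)\le|y|\}.
$$
Define a step function $M\ge|h|$ on $\bbR$ by
$$
M(t)=\sup_{x+iy\in\Gamma_n}e^{-\pi|y|}|h(x+iy)|,\qquad t\in J_n .
$$
We claim that
\begin{equation}\label{M}
\|M\|_1\le2Ae^{2\pi}\|h\|_1\qquad\text{and}\qquad \sup_t\,(1+t^2)M(t)<\infty .
\end{equation}
Put $F(z)=e^{i\pi z}h(z-i)$. By \eqref{PP} and \eqref{HL}, $\|F^*\|_1\le Ae^\pi\|h\|_1$. If $t\in J_n$ and $z=x+iy\in\Gamma_n$ with $y\ge0$, then $|x-t|\le y+1$, so
$$
e^{-\pi y}|h(z)|=e^\pi|F(z+i)|\le e^\pi F^*(t).
$$
The same argument for $\ov{h(\bar z)}$ covers $y\le0$, and the first bound follows. For the second, Fourier inversion for $h$ and $z^2h$ shows that $(1+|z|^2)e^{-\pi|y|}|h(z)|$ is bounded on $\bbC$, while $|t|\le2|z|+1$ for $t\in J_n$ and $z\in\Gamma_n$.

\smallskip
\emph{Step 2. Cauchy's theorem.} For $k\in\bbZ$, the set $\Omega_k=\{M>2^k\}$ is a finite union of intervals $J_n$, and it is empty for large $k$. Let $I=[a,b)$ be one of its components. Then $M\le2^k$ on $J_{a-1}$ and on $J_b$. The boundary of the square with diagonal $[a,b]$ lies in $\Gamma_{a-1}\cup\Gamma_b$. So $|he_+|\le2^k$ on its two upper sides, and $|he_-|\le2^k$ on its two lower sides. Moving the path of integration to these sides gives $|\int_Ihe_\pm|\le\sqrt2\,2^k|I|$. Hence
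$$
|E_Ih|\le3\cdot2^k\quad\text{on }\bbR.
$$

\smallskip
\emph{Step 3. Telescoping.} Let $g_k=E_Ih$ on each component $I$ of $\Omega_k$, and $g_k=h$ off $\Omega_k$. Then $|g_k|\le3\min(2^k,M)$, and $g_k=h$ for large $k$. By \eqref{M} and Lemma~\ref{lem:unique}, $Mf\in L^1$. So $\int g_kf\to0$ as $k\to-\infty$, by dominated convergence, and
$$
\int hf=\sum_{k\in\bbZ}\int d_kf,\qquad d_k=g_{k+1}-g_k .
$$
The function $d_k$ vanishes off $\Omega_k$, and $|d_k|\le9\cdot2^k$. Let $I$ be a component of $\Omega_k$ and $u\in\cN$. Each component of $\Omega_{k+1}$ lies in $I$ or misses it, so $\int_Ig_{k+1}u=\int_Ihu=\int_Ig_ku$. Thus $\int_Id_kf=\int_Id_k(f-u)$. Taking the infimum over $u$, we get $|\int_Id_kf|\le9\cdot2^k|I|\,\|f\|_*$. Summing over $I$ and $k$,
$$
\Big|\int hf\Big|\le9\|f\|_*\sum_k2^k|\Omega_k|\le18\|f\|_*\|M\|_1 ,
$$
and \eqref{M} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
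By Proposition~\ref{prop:key} and Lemma~\ref{lem:dense}, each $L_f$ extends uniquely to $\cB^1_\pi$, with $\|L_f\|\le C\|f\|_*$. By Lemma~\ref{lem:unique}, the map $f\mapsto L_f$ is injective. By Lemma~\ref{lem:proj}, $P_\pi:L^\infty\to\BMO_\pi$ is bounded, and $\|L_f\|\le\|\vp\|_\infty$ whenever $P_\pi\vp=f$.

Let $L\in(\cB^1_\pi)^*$. The Hahn--Banach theorem gives $\vp\in L^\infty$ with $\|\vp\|_\infty=\|L\|$ and $L(h)=\int h\vp$. By Lemma~\ref{lem:proj}, $L=L_{P_\pi\vp}$, so $f\mapsto L_f$ is onto. Now apply this to $L=L_f$. Injectivity gives $f=P_\pi\vp$ with $\|\vp\|_\infty=\|L_f\|$. So $P_\pi$ is onto, the minimum in the statement equals $\|L_f\|$, and $\|f\|_*\le2\|L_f\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:false}}\label{sec:false}

Membership in $\cY$ rules out even logarithmic growth.

\begin{lem}\label{lem:bounded}
If $\|e_+f\|_{\BMO}\le B$ and $\|e_-f\|_{\BMO}\le B$, then $\int_J|f|\le2B$ for every interval $J$ of length $1$.
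\end{lem}

\begin{proof}
Let $a_\pm=\int_Je_\pm f$. Since $\int_Je_+^2=0$, we have $a_+=\int_Je_+^2\,(e_-f-a_-)$, so $|a_+|\le B$. Then $\int_J|f|\le\int_J|e_+f-a_+|+|a_+|\le2B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $f=P^{-i}\vp$. For $x\le-1$, formula \eqref{Pw} reads
$$
2\pi i\,f(x)=e^{i\pi x}\int_0^\infty k(t)\,dt-e^{-i\pi x}\int_0^\infty e^{2\pi it}k(t)\,dt,
\qquad k(t)=\frac1{t+i}-\frac1{t+|x|}.
$$
The first integral equals $\log|x|-i\pi/2$. The second is bounded uniformly in $x$, by one integration by parts. Hence
$$
|f(x)|=\frac1{2\pi}\log|x|+O(1),\qquad x\to-\infty .
$$
The same holds for $f+u$ with $u\in\cN$, so $P_\pi\vp\notin\cY$ by Lemma~\ref{lem:bounded}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:proj}, $P_\pi\vp$ is the only element of $\BMO_\pi$ that represents $h\mapsto\int h\vp$. Since $\cY\subseteq\BMO_\pi$, no element of $\cY$ does.
\end{proof}

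The faulty step in \cite[Section 2]{BP} is the claim that bounded analytic functions, and $e_+^2$ in particular, multiply $\BMOA$ into itself. The function $g(x)=\log(x+i)$ belongs to $\BMOA$, but Lemma~\ref{lem:bounded} with $f=e_+g$ shows that $e_+^2g\notin\BMO$.

\section{Proof of Theorem~\ref{thm:discrete}}\label{sec:discrete}

Put $x_n=n+\alpha$. We use three standard facts.
\begin{itemize}
\item The map $g\mapsto(g(x_n))$ is unitary from $\cB^2_\pi$ onto $\ell^2$. This is the sampling theorem.
\item If $g\in\cB^2_\pi$, then $\|g\|_\infty\le\|g\|_2$ and $g(iy)=o(e^{\pi|y|})$. Both follow from Fourier inversion and Cauchy--Schwarz.
\item For a sequence $b$ and a block $Q$ of consecutive integers, the mean of $|b_n-b_Q|^2$ over $Q$ is at most $C\|b\|^2_{\BMO(\bbZ)}$. This follows from the John--Nirenberg inequality \cite[Chapter VI]{Gar}.
\end{itemize}

The next lemma is a classical uniqueness statement, which also appears in \cite{BP}. We include a proof.

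\begin{lem}\label{lem:sine}
If $G\in\cE_\pi$ vanishes at every $x_n$ and $G(iy)=o(|y|e^{\pi|y|})$, then $G$ is a multiple of $\sin\pi(z-\alpha)$.
\end{lem}

\begin{proof}
Put $H=G/\sin\pi(z-\alpha)$ and $K=(H-H(0))/z$. Then $K$ is entire and $K(iy)\to0$. Outside the discs $|z-x_n|<1/4$ we have $|\sin\pi(z-\alpha)|\ge ce^{\pi|y|}$. With the maximum principle, this gives $|K(z)|\le C_\eta e^{(\pi+\eta)|z|-\pi|y|}$ for every $\eta>0$.

Given $\eps>0$, choose $\theta\in(0,\pi/2)$ with $\pi(1-\sin\theta)<\eps\cos\theta$. Then $K(z)e^{-\eps z}$ is bounded on the rays $\arg z=\pm\theta$ and $\arg z=\pm\pi/2$. By the Phragm\'en--Lindel\"of principle, it is bounded in the three sectors between them. Hence it is bounded by $\sup_y|K(iy)|$ in the right half-plane. Let $\eps\to0$, and argue in the same way in the left half-plane. Then $K$ is bounded, so $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
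Let $f\in\BMO_\pi$. By Theorem~\ref{thm:main}, $f=P_\pi\vp$ with $\|\vp\|_\infty\le C\|f\|_*$. Since $P^w\vp\in(z-w)\cB^2_\pi$, the growth condition holds. Let $Q$ be a block of $\ell$ integers, let $c$ be the midpoint of $\{x_n:n\in Q\}$, and let $w=c+i\ell$. Estimate \eqref{CS}, with sums in place of integrals, gives $\ell^{-1}\sum_{n\in Q}|P^w\vp(x_n)|\le2\|\vp\|_\infty$. As $R$ maps $\cN$ to constant sequences, $\|Rf\|_{\BMO(\bbZ)}\le4\|\vp\|_\infty$.

Conversely, let $f\in\cX_\alpha$ and $b=Rf$. Given an interval $I$ with centre $c$, put
$$
\ell=\max(|I|,1),\qquad w=c+i\ell,\qquad Q_j=\{n:\ |x_n-c|\le2^j\ell\},\qquad \beta=b_{Q_0}.
$$
The mean of $|b_n-\beta|^2$ over $Q_j$ is at most $C(1+j)^2\|b\|^2_{\BMO(\bbZ)}$. Summing over $j\ge0$, we obtain
$$
\sum_n\frac{|b_n-\beta|^2}{|x_n-w|^2}\le\frac C\ell\,\|b\|^2_{\BMO(\bbZ)} .
$$
Let $g\in\cB^2_\pi$ have the samples $g(x_n)=(-1)^n(b_n-\beta)/(x_n-w)$. Lemma~\ref{lem:sine} applies to $f-\beta\cos\pi(z-\alpha)-(z-w)g$, so $f-u=(z-w)g$ for some $u\in\cN$. The mean of $|g|$ over $I$ is at most $\ell^{-1/2}\|g\|_2$: use Cauchy--Schwarz if $|I|\ge1$, and $\|g\|_\infty\le\|g\|_2$ otherwise. Hence
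$$
\frac1{|I|}\int_I|f-u|\le2\ell^{1/2}\|g\|_2\le C\|b\|_{\BMO(\bbZ)}.\qedhere
$$
\end{proof}

\section{Final remarks}\label{sec:final}

The space $\cY$ comes from the intersection of $e_-\BMO$ and $e_+\BMO$, whereas the dual comes from their sum. Indeed, a function $f\in\cE_\pi$ has $\|f\|_*<\infty$ if and only if $f\in e_-\BMO+\,e_+\BMO$. One direction follows from $\|e_\pm g\|_*\le\|g\|_{\BMO}$. The other follows from Theorem~\ref{thm:main} and the identity
$$
P_\pi\vp=e_-P_+(e_+\vp)-e_+P_+(e_-\vp)\pmod{\cN},
$$
where $P_+:L^\infty\to\BMO$ is the Riesz projection. This is what one should expect, since $\cB^1_\pi$ is the intersection $e_-H^1\cap e_+\ov{H^1}$.

We have not treated the results of \cite{BP} on Hankel operators and on the predual of $\cB^1_\pi$. The $\VMO$ space used there is defined as a subspace of $\cY$, so the statements that involve it should be re-examined in view of Lemma~\ref{lem:bounded}.

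\end{document}
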